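\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nm}[1]{\lVert #1\rVert}

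\title{Addition and the Frobenius Map in Function Fields of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the function field of a curve in characteristic $p$ as an additive group with the Frobenius map and multiplication by scalars. We show that its first order theory is decidable when the constant field is finite or is the algebraic closure of $\F_p$. The proof goes through a transfer principle for a valued group attached to the field. We also show that the theory of $\F_q(t)$ is not model complete, which answers a question of Chompitaki, Kamarianakis and Pheidas.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic $p>0$ the Frobenius map $F\colon x\mapsto x^p$ is additive, so a field is a module over the ring generated by $F$ and the scalars. This module forgets the product of two variables. It still sees inseparability, Artin--Schreier extensions and the rational points of many unipotent groups. For $\F_q(t)$ something has to be forgotten if one wants an algorithm, since the existential theory of this field, with a constant for $t$, is undecidable \cite{Phe91,Vid94}. We show here that the full theory of the module is decidable.

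\subsection*{Addition and the Frobenius map}
The problem of describing the theory of such a module was raised by van den Dries for $\F_p((t))$ (see \cite{Kuh06}). In that case Rohwer \cite{Roh03} proved model completeness, with a predicate for the valuation ring, and Onay \cite{Ona18} proved decidability. Onay's results also cover the henselisation of $\F_p(t)$. Separably closed fields were treated by Dellunde, Delon and Point \cite{DDP02}.

On the global side, Pheidas and Zahidi \cite{PZ04} developed an elimination theory for the polynomial ring $k[t]$ over a perfect field $k$, and deduced decidability relative to $k$. For $k$ algebraic over $\F_p$, Chompitaki, Kamarianakis and Pheidas \cite{CKP21} obtained model completeness and a reduction to $k$ for the rings in which \emph{finitely many} irreducible polynomials are inverted. In \cite{CKP22} they showed that the method breaks down for the field $k(t)$, and left its model completeness as an open problem, already for $k=\F_p$. As far as we know, decidability was open as well.

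\subsection*{Degrees and poles}
The proofs for rings rest on degree bounds: once an additive equation is in normal form, its solutions range over a finite-dimensional $k$-vector space. Over $k(t)$ this fails. The logarithmic derivatives $f'/f$ are parametrised by the solutions of an equation in normal form, and their denominators have arbitrarily large degree (Example~\ref{Ex:Cartier}). What survives is a bound on the \emph{order} of the poles, with no bound on their number.

\subsection*{Transfer principles for valued groups}
Our strategy has a parallel in the work of Hils, Liccardo and Touchard \cite{HLT23} on ordered abelian groups. They regard such a group as a valued group and use best approximations modulo the image of multiplication by an integer. This reduces questions about the group to its \emph{spine}, the set of values, and to its \emph{ribs}, the quotients of closed balls by open balls.

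We borrow this language, with additive polynomials in place of integers. The valuation is
\[\val(x)=\min_v v(x),\]
where $v$ runs over all places of $k(t)$. It is a valuation of the additive group only. Its spine is $\{\dots,-2,-1,0,\infty\}$, and each rib of negative value is the direct sum of the residue fields of all places. Best approximations confine every question to finitely many ribs. There the places interact only through finitely many sums of traces, and these are controlled by the first order theory of the residue fields.

\subsection*{Main results}
For a finite extension $E$ of $k(t)$, let $\cL_E$ be the language with $+$, $0$, $1$, the map $F$, a function symbol $x\mapsto ax$ for each $a\in E$, and a predicate for $k$.

\begin{mainA}[Theorem~\ref{T:Decidable}]
Let $k$ be a finite field of characteristic $p$ or the algebraic closure of $\F_p$, and let $E$ be a finite extension of $k(t)$. Then the $\cL_E$-theory of $E$ is decidable.
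\end{mainA}

This covers every global field of positive characteristic. In contrast with the rings and the local fields mentioned above, decidability does not come from model completeness.

\begin{mainB}[Theorem~\ref{T:NotMC}]
Let $K=\F_q(t)$. The complement in $K$ of the image of
\[\Phi(x_0,\dots,x_{p-1})=x_0^p+tx_1^p+\dots+t^{p-1}x_{p-1}^p-x_{p-1}\]
is not definable by an existential $\cL_K$-formula. In particular, the theory of $\F_q(t)$ with addition, the Frobenius map and multiplication by $t$ is not model complete.
\end{mainB}

\subsection*{Outline of the paper}
Section~\ref{S:Prelim} collects the facts we quote, introduces the valuation and establishes the approximation lemma. Section~\ref{S:Decision} contains the transfer principle (Theorem~\ref{T:Transfer}) and the proof of Main Theorem~A. In Section~\ref{S:Examples} we give applications, prove Main Theorem~B and ask about the cases which we do not treat.

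\section{Notation and preliminaries}\label{S:Prelim}

Throughout, $k$ is a finite field of characteristic $p$ or the algebraic closure of $\F_p$, and $K=k(t)$. These fields and their finite extensions are computable, and we fix computable presentations. We write $\cP$ for the set of monic irreducible polynomials in $k[t]$. For $\pi\in\cP$, we put $k_\pi=k[t]/(\pi)$ and let $c_\pi\in k_\pi$ be the class of $t$. If $Q$ is a power of $p$, then $K^Q$ denotes the subfield of $Q$-th powers; all other exponents on sets denote cartesian powers.

\subsection{Positive primitive groups}
An \emph{additive map} $K^n\to K^m$ is a map whose coordinates are polynomials of the form $\sum_{i,e}a_{ie}X_i^{p^e}$ with $a_{ie}\in K$. An \emph{additive automorphism} is an additive map with an additive inverse.

\begin{definition}
A \emph{solution group} is a group of the form
\[\{x\in K^n \mid h(x)=0 \text{ and } x_i\in k \text{ for all } i\in I\},\]
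where $h$ is an additive map and $I\subseteq\{1,\dots,n\}$. A \emph{pp-group} is the image of a solution group under an additive map.
\end{definition}

The pp-groups are the sets defined by positive primitive (pp) formulas of $\cL_K\setminus\{1\}$. They are effectively closed under finite intersections, and under images and preimages by additive maps.

\begin{fact}[Baur--Monk, see {\cite[Appendix A.1]{Hod93}}]\label{F:BM}
In the class of abelian groups equipped with named endomorphisms and a named subgroup, every formula is equivalent to a Boolean combination of pp formulas and of sentences $[\varphi:\varphi\wedge\psi]\geq n$, where $\varphi$ and $\psi$ are pp formulas in one variable.
\end{fact}

This class is recursively axiomatised, so the equivalent formula can be found by searching for a proof.

\begin{fact}[B.\,H.~Neumann \cite{Neu54}]\label{F:Neumann}
If a group is covered by finitely many cosets of subgroups, then it is covered by those among them whose subgroup has finite index.
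\end{fact}

\begin{fact}\label{F:Ax}
Given a formula $\theta(T)$ in the language of rings with constants from $k$, one can decide whether $k_\pi\models\theta(c_\pi)$ for all but finitely many $\pi\in\cP$, and if so one can compute the exceptions.
\end{fact}

For algebraically closed $k$ this is quantifier elimination. For finite $k$ it is Ax's theorem \cite{Ax68} in the form given in \cite[Section 20.9]{FJ08}. Indeed, the sentences true in almost all $k_\pi$ are the consequences of the decidable theory of pseudofinite fields containing $K$, and each axiom of that theory fails for a computable finite set of $\pi$. Applying the fact to $\neg\theta$, one can also decide whether $k_\pi\models\theta(c_\pi)$ for \emph{some} $\pi$.

\subsection{The pole valuation}
The \emph{places} of $K$ are the $\pi$-adic valuations $v_\pi$, for $\pi\in\cP$, and $v_\infty=-\deg$. With $\val(x)=\min_v v(x)$, the pair $(K,\val)$ is a valued abelian group. It is convenient to work with
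\[\nm{x}=\max\{0,-\val(x)\},\]
the largest order of a pole of $x$. For a tuple we take the maximum over the coordinates. We have
\begin{equation}\label{E:Norm}
\nm{x+y}\leq\max\{\nm x,\nm y\},\qquad \nm{ax}\leq\nm a+\nm x,\qquad \nm{x^p}=p\nm x .
\end{equation}

\begin{definition}
For $s\in\mathbb N$, let $B_s=\{x\in K\mid \nm x\leq s\}$. A \emph{box} is a product $B_{s_1}\times\dots\times B_{s_n}$. A subset of $K^n$ is \emph{bounded} if it is contained in a box.
\end{definition}

Thus $B_0=k$, and each $B_s$ has infinite index in $K$. By \eqref{E:Norm}, an additive map sends a box into a box which can be computed.

For $\pi\in\cP$ and $u=(u_1,\dots,u_s)\in k_\pi^s$, put
\[\langle u\rangle_\pi=\Tr_{k_\pi(t)/K}\Bigl(\sum_{j=1}^s\frac{u_j}{(t-c_\pi)^j}\Bigr).\]
By the partial fraction decomposition, every element of $B_s$ is uniquely a polynomial of degree at most $s$ plus a finite sum $\sum_\pi\langle u_\pi\rangle_\pi$. In particular the rib $B_s/B_{s-1}$ is isomorphic to $k\oplus\bigoplus_\pi k_\pi$ for $s\geq1$. Applying this to each coordinate of a box $B=\prod_i B_{s_i}$, we identify
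\begin{equation}\label{E:Box}
B=B_\infty\oplus\bigoplus_{\pi\in\cP}k_\pi^{\nu},\qquad \nu=\sum_i s_i,
\end{equation}
where $B_\infty$ is the finite-dimensional $k$-space of tuples of polynomials in $B$. We denote the components of $x\in B$ by $x_\infty$ and $x_\pi$.

\begin{lemma}\label{L:Lambda}
Let $Q$ be a power of $p$, and write $y\in K$ in the unique form $y=\sum_{0\leq j<Q}t^j\lambda_j(y)^Q$. Then $\nm{\lambda_j(y)^Q}\leq\nm y+Q$ for all $j$.
\end{lemma}

\begin{proof}
The non-zero summands have distinct values at $v_\infty$. Hence $v_\infty(\lambda_j(y)^Q)\geq v_\infty(t^j\lambda_j(y)^Q)\geq v_\infty(y)$.

Let $b_0$ be the denominator of $y$, and put $b=\prod_\pi\pi^{\lceil v_\pi(b_0)/Q\rceil}$. Then $a=yb^Q$ is a polynomial. As $k$ is perfect, so is $\lambda_j(a)$, and $\lambda_j(y)=\lambda_j(a)/b$. Therefore $v_\pi(\lambda_j(y)^Q)\geq-Qv_\pi(b)\geq-\nm y-Q$ for every $\pi\in\cP$.
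\end{proof}

\subsection{Reduced maps and best approximations}
The normal form below is classical in the theory of unipotent groups \cite{Oes84}, and versions of it are used in \cite{DK02,PZ04}. Pole estimates and a division algorithm of the kind that follows also occur in \cite{Oes84,PZ04,CKP21}. We give full proofs, because we need one computable constant which works at all places.

\begin{definition}
Let $g(x)=\sum_{i=1}^r g_i(x_i)$ be an additive map $K^r\to K^m$, where each $g_i$ is non-zero, of degree $p^{d_i}$ and with leading coefficient $b_i\in K^m$. The \emph{principal part} of $g$ is $P(x)=\sum_i b_ix_i^{p^{d_i}}$. We call $g$ \emph{reduced} if $P$ is injective. We allow $r=0$.
\end{definition}

Let $Q=\max_i p^{d_i}$, or $Q=1$ if $r=0$. The image of $P$ is the $K^Q$-span of the vectors $b_it^{jp^{d_i}}$ with $0\leq j<Q/p^{d_i}$, and $P$ is injective exactly when these vectors are independent over $K^Q$. So linear algebra over $K^Q$ decides whether $P$ is injective or surjective, and finds a non-zero element of the kernel if there is one.

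\begin{lemma}\label{L:Reduce}
Given an additive map $h\colon K^n\to K^m$, one can compute an additive automorphism $\sigma$ of $K^n$ and a reduced map $g\colon K^r\to K^m$ such that $h(\sigma(x,y))=g(x)$ for all $x\in K^r$ and $y\in K^{n-r}$.
\end{lemma}

\begin{proof}
Set aside the variables which do not occur in $h$. Suppose that the principal part $P$ of what remains has a zero $a\neq0$. Among the indices with $a_j\neq0$, choose $j$ with $d_j$ maximal, and substitute
\[X_j\mapsto a_jX_j,\qquad X_i\mapsto X_i+a_iX_j^{p^{d_j-d_i}}\quad(i\neq j,\ a_i\neq0).\]
This is an additive automorphism. It does not change the terms in the variables other than $X_j$. The new coefficient of $X_j^{p^{d_j}}$ is $P(a)=0$, so the degree in $X_j$ drops or $X_j$ disappears. The process therefore terminates.
\end{proof}

\begin{proposition}\label{P:Approx}
Let $g\colon K^r\to K^m$ be reduced, with principal part $P$. One can compute $\kappa\in\mathbb N$ such that the following hold.
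\begin{enumerate}
\item $\nm x\leq\nm{g(x)}+4\kappa$ for all $x\in K^r$.
\item If $P$ is surjective, then $K^m=g(K^r)+B_{3\kappa}^m$.
\item If $P$ is not surjective, then $g(K^r)+B_s^m$ has infinite index in $K^m$ for every $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu(x)=\max_i p^{d_i}\nm{x_i}$. The map $P(x)\mapsto x_i^{p^{d_i}}$ is well defined and $K^Q$-linear on the image of $P$. Extend it to a $K^Q$-linear map $D_i\colon K^m\to K$. If $(e_l)$ is the standard basis of $K^m$, then
\[D_i(y)=\sum_{j,l}D_i(t^je_l)\,\lambda_j(y_l)^Q .\]
By Lemma~\ref{L:Lambda} and \eqref{E:Norm}, we can thus compute $\kappa$ such that, for all $x$,
\begin{equation}\label{E:Estimates}
\mu(x)\leq\nm{P(x)}+\kappa,\qquad \nm{g(x)-P(x)}\leq\tfrac12\mu(x)+\kappa .
\end{equation}
The second inequality holds because $g-P$ involves only powers $x_i^{p^e}$ with $e<d_i$.

(1) By \eqref{E:Estimates}, $\mu(x)\leq\max\{\nm{g(x)},\frac12\mu(x)+\kappa\}+\kappa$. So either $\mu(x)\leq\nm{g(x)}+\kappa$ or $\mu(x)\leq4\kappa$.

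(2) Let $z$ have minimal norm in its coset modulo $g(K^r)$. In other words, $0$ is a best approximation of $z$ in $g(K^r)$. Write $z=P(x)$. Then
\[\nm z\leq\nm{z-g(x)}\leq\tfrac12(\nm z+\kappa)+\kappa,\]
whence $\nm z\leq3\kappa$.

(3) Choose $b\in K^m$ outside the $K^Q$-subspace $P(K^r)$. The map $(x,y)\mapsto g(x)+by^Q$ is reduced. By (1), the group of all $y\in K$ with $by^Q\in g(K^r)+B_s^m$ is bounded. It therefore has infinite index in $K$, and (3) follows.
\end{proof}

A non-zero additive map in one variable is reduced. Hence, by (1), \emph{an additive map with bounded image is zero}.

\begin{corollary}\label{C:Structure}
Given a solution group $G\leq K^n$, one can compute an additive automorphism $\sigma$ of $K^n$, a box $B$ and an additive map $e$ such that $G=\sigma(W\times K^l)$, where $W=B\cap\ker e$.
\end{corollary}

\begin{proof}
Write $G$ as the set of $(x,a)$ with $h_1(x)+h_2(a)=0$, where $x$ ranges over a power of $K$ and $a$ over a power of $k=B_0$. By Lemma~\ref{L:Reduce} we may assume that $x=(x',y)$ and $h_1(x)=g(x')$ with $g$ reduced. Then $y$ is unconstrained. The norm of $g(x')=-h_2(a)$ has a computable bound, and by Proposition~\ref{P:Approx}(1) so has the norm of $x'$.
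\end{proof}

\section{Towards a decision procedure}\label{S:Decision}

By Fact~\ref{F:BM}, our task is to compute the index $[A:A']$ of a pair of pp-groups $A'\leq A$. We will find that it can be infinite for three reasons:
\begin{enumerate}
\item the best approximations in $A'$ to elements of $A$ leave errors of unbounded norm;
\item the errors are bounded, but the two groups admit different polar parts at infinitely many places;
\item the remaining discrepancy, which is interpretable in the constant field, is infinite.
\end{enumerate}
The first reason concerns the spine and the other two concern the ribs. We treat them in this order.

\subsection{Reduction to bounded pairs}

\begin{definition}\label{D:Pair}
A \emph{bounded pair} is given by boxes $B\subseteq K^n$ and $B'\subseteq K^{n'}$, and by additive maps $h(x)$ and $h''(x,y)$ with coefficients in $k[t]$. We put $h'(x,y)=(h(x),h''(x,y))$ and $\pr(x,y)=x$. The groups of the pair are
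\[H=B\cap\ker h\qquad\text{and}\qquad H'=\pr\bigl((B\times B')\cap\ker h'\bigr)\leq H .\]
\end{definition}

\begin{proposition}\label{P:Spine}
There is an algorithm which, given pp-groups $A'\leq A$, either correctly reports that $[A:A']$ is infinite or produces a bounded pair with $[H:H']=[A:A']$.
\end{proposition}

\begin{proof}
Write $A$ as the image of a solution group $G$, and let $G'\leq G$ be the preimage of $A'$. Then $G'$ is a pp-group and $[G:G']=[A:A']$. By Corollary~\ref{C:Structure} we may assume that $G=W\times K^l$, with $W=B_W\cap\ker e$ for a box $B_W$. Applying the same corollary to a solution group which maps onto $G'$, we get
\[G'=f(W')+g(K^r),\qquad W'=B_{W'}\cap\ker e',\]
where $f,g,e'$ are additive maps and $B_{W'}$ is a box.

Since $g(K^r)\subseteq W\times K^l$ and $W$ is bounded, the first block of coordinates of $g$ is zero. So we regard $g$ as a map into $K^l$, and by Lemma~\ref{L:Reduce} we may assume that it is reduced. Let $P$ and $\kappa$ be as in Proposition~\ref{P:Approx}. Compute $s\geq3\kappa$ bounding the norms of all elements of $W$ and of $f(W')$.

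Suppose that $P$ is not surjective. The group $G'\cap(0\times K^l)$ is contained in $0\times(g(K^r)+B_s^l)$, which has infinite index in $0\times K^l$ by Proposition~\ref{P:Approx}(3). Hence $[G:G']$ is infinite.

Suppose that $P$ is surjective, and put $H=W\times B_s^l$. By Proposition~\ref{P:Approx}(2) we have $G=H+G'$, so $[G:G']=[H:H\cap G']$. If $x=f(w)+g(y)$ lies in $H$, with $w\in W'$, then $\nm{g(y)}\leq s$ and hence $\nm y\leq s+4\kappa$. Thus $H\cap G'$ is the set of $x\in H$ for which there is $(w,y)\in B_{W'}\times B_{s+4\kappa}^r$ with $e'(w)=0$ and $x-f(w)-g(y)=0$. After clearing denominators in the equations, this is a bounded pair.
\end{proof}

\subsection{Decomposition along the places}
In this subsection we fix a box $B$ and an additive map $h\colon K^n\to K^m$ with coefficients in $k[t]$. Choose a box $\widetilde B$ containing $h(B)$, and identify $Y=\widetilde B_\infty$ with $k^M$ by listing coefficients.

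\begin{lemma}\label{L:Local}
One can compute tuples $\alpha(T,U)$ and $\beta(T,U)$ of polynomials over $k$, additive in $U$, such that for all $x\in B$ and $\pi\in\cP$,
\[h(x)_\pi=\alpha(c_\pi,x_\pi),\qquad h(x)_\infty=h(x_\infty)+\sum_{\rho\in\cP}\Tr_{k_\rho/k}\beta(c_\rho,x_\rho).\]
\end{lemma}

\begin{proof}
Substitute $\sum_{j=1}^{s_i}U_{ij}(t-T)^{-j}$ for the $i$-th variable of $h$. The result is a sum of terms $a(t)\,U_{ij}^{p^e}(t-T)^{-jp^e}$ with $a\in k[t]$. Expanding $a$ in powers of $t-T$, write it as a combination of negative powers of $t-T$ plus a polynomial in $t$. Let $\alpha$ list the coefficients of the first part and $\beta$ those of the second. (Enlarge $\widetilde B$ if necessary, so that it has room for all of them.)

Now specialise $(T,U)$ to $(c_\pi,x_\pi)$ and take the trace from $k_\pi(t)$ to $K$. Every automorphism of $k_\pi(t)$ over $K$ commutes with $h$, and therefore so does the trace. This proves the formulas when $x$ has a single non-zero component $x_\pi$. As $h$ maps polynomials to polynomials, the general case follows by additivity.
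\end{proof}

Put $N_\pi=\{u\in k_\pi^\nu\mid\alpha(c_\pi,u)=0\}$. By the lemma, in the notation of \eqref{E:Box},
\begin{equation}\label{E:X}
X:=\{x\in B\mid h(x)\in k[t]^m\}=B_\infty\oplus\bigoplus_{\pi\in\cP}N_\pi .
\end{equation}
The group $H=B\cap\ker h$ is the kernel of $h\colon X\to Y$. So the places are tied together only by a map into a finite-dimensional space.

\begin{lemma}\label{L:Traces}
\begin{enumerate}
\item One can compute a formula, in the language of rings with constants from $k$, which defines $h(X)\subseteq k^M$ in the field $k$.
\item For all but finitely many $\pi$, every element of $N_\pi$ is the $\pi$-component of an element of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite set $S\subseteq\cP$, let $D_S=\sum_{\pi\notin S}h(N_\pi)\leq k^M$. We have $h(X)=h(B_\infty)+D_\emptyset$, and $h(B_\infty)$ is explicitly definable.

\begin{claim}
Each $D_S$ is Zariski closed, and one can compute a definition of $D_\emptyset$.
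\end{claim}

\begin{proof}[Proof of the claim]
Assume first that $k$ is finite, so that $D_S$ is finite. The group $D_\emptyset$ is determined by the $\F_p$-linear forms on $k^M$ which vanish on it. These forms are among the maps $y\mapsto\Tr_{k/\F_p}(a\cdot y)$ with $a\in k^M$. An element of $k_\pi$ has trace zero over $\F_p$ if and only if it is of the form $w^p-w$. Hence the form attached to $a$ is non-zero on $h(N_\pi)$ if and only if
\[k_\pi\models\exists u\,\bigl(\alpha(c_\pi,u)=0\wedge\forall w\ \ w^p-w\neq a\cdot\beta(c_\pi,u)\bigr).\]
By Fact~\ref{F:Ax}, we can decide whether this happens for some $\pi$.

Assume now that $k$ is algebraically closed, and identify $\cP$ with $k$. Then $D_S$ is generated by $\beta(Z)$, where $Z=\{(c,u)\mid c\notin S,\ \alpha(c,u)=0\}$. Choose a point $z_i$ on each irreducible component $Z_i$ of $Z$. By \cite[Proposition 2.2]{Bor91}, the sets $\beta(Z_i)-\beta(z_i)$ generate a closed subgroup, and do so in boundedly many steps. Since $k^M$ has exponent $p$, the elements $\beta(z_i)$ generate a finite group. So $D_S$ is closed, and its elements are sums of boundedly many elements of $\beta(Z)$.

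For $S=\emptyset$, let $\Sigma_d$ be the set of sums of $d$ elements of $\beta(Z)$. As $0\in\beta(Z)$, these sets increase with $d$. Using the decidability of $k$, search for $d$ with $\Sigma_d=\Sigma_{d+1}$. The search stops, and then $D_\emptyset=\Sigma_d$.
\end{proof}

This proves (1). For (2), the claim allows us to choose $S$ with $D_S$ minimal. If $\pi\notin S$ and $u\in N_\pi$, then $h(u)\in D_S=D_{S\cup\{\pi\}}$. So $h(u)=h(y)$ for some $y\in X$ with $y_\pi=0$, and $u-y\in H$ has $\pi$-component $u$.
\end{proof}

\subsection{The transfer principle}
Consider a bounded pair as in Definition~\ref{D:Pair}. Let $X$ and $N_\pi$ be attached to $(B,h)$ as in \eqref{E:X}, and let $X'$ and $N'_\pi$ be attached to $(B\times B',h')$. Since $h$ is the first block of $h'$, the projection $\pr$ maps $X'$ into $X$ and each $N'_\pi$ into $N_\pi$.

The map $h'=(h,h'')$ sends $X'$ into a product $Y\times Y''$ of finite-dimensional $k$-spaces. We put
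\[\Theta=h'(X'),\qquad\Theta_0=h'(X'\cap\ker\pr),\qquad\Theta_1=h(\pr X').\]
For $S\subseteq\cP$, we write $X_S=B_\infty\oplus\bigoplus_{\pi\in S}N_\pi$, and we define $X'_S$ in the same way.

\begin{theorem}\label{T:Transfer}
Let $S=\{\pi\in\cP\mid\pr N'_\pi\neq N_\pi\}$. If $S$ is infinite, then $[H:H']$ is infinite. If $S$ is finite, then
\begin{equation}\label{E:Index}
[H:H']=\bigl[X_S\cap h^{-1}(\Theta_1):\pr X'_S\bigr]\cdot\bigl[\Theta\cap(0\times Y''):\Theta_0\bigr],
\end{equation}
and one can compute definitions in the field $k$ of the four groups on the right.
\end{theorem}

\begin{proof}
We have $H'\leq\pr X'=B_\infty\oplus\bigoplus_\pi\pr N'_\pi$. Hence there is a natural homomorphism
\[H/H'\longrightarrow\bigoplus_{\pi\in S}N_\pi/\pr N'_\pi .\]
By Lemma~\ref{L:Traces}(2), its image projects onto all but finitely many of the summands. Every element has finite support, so the image is infinite if $S$ is.

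Let $S$ be finite. We compute separately the two factors of
\[[H:H']=[H:H\cap\pr X']\cdot[H\cap\pr X':H'].\]
The first equals $[H+\pr X':\pr X']$, and $H+\pr X'=X\cap h^{-1}(\Theta_1)$. By the definition of $S$, we have $X=X_S+\pr X'$ and $X_S\cap\pr X'=\pr X'_S$. Intersecting with $X_S$ thus gives the first factor of \eqref{E:Index}.

For the second, let $X''=\{y\in X'\mid h(\pr y)=0\}$. This group contains $X'\cap\ker h'$ and $X'\cap\ker\pr$. Moreover $\pr X''=H\cap\pr X'$ and $\pr(X'\cap\ker h')=H'$. Therefore
\[\frac{H\cap\pr X'}{H'}\cong\frac{X''}{(X'\cap\ker h')+(X'\cap\ker\pr)}\cong\frac{h'(X'')}{\Theta_0}.\]
As $h'(X'')=\Theta\cap(0\times Y'')$, this proves \eqref{E:Index}.

It remains to find the definitions. The condition $\pr N'_\pi=N_\pi$ is a first order property of $(k_\pi,c_\pi)$, given by a formula independent of $\pi$. So Fact~\ref{F:Ax} computes $S$. The groups $X_S$ and $X'_S$, and the maps $h$ and $\pr$ on them, are then given by explicit polynomials in finitely many coordinates over $k$. Lemma~\ref{L:Traces}(1), applied to $h'$ on $B\times B'$ and to $h'(0,\cdot)$ on $B'$, provides definitions of $\Theta$ and $\Theta_0$. Finally, $\Theta_1$ is the projection of $\Theta$ to $Y$.
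\end{proof}

\begin{corollary}\label{C:Index}
Given pp-groups $A'\leq A\leq K^n$, one can compute $[A:A']\in\mathbb N\cup\{\infty\}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:Spine} it suffices to treat a bounded pair. Fact~\ref{F:Ax} decides whether the set $S$ of Theorem~\ref{T:Transfer} is finite. If it is, we have to compute two indices of groups definable in $k$. This is trivial when $k$ is finite. When $k$ is algebraically closed, the groups are algebraic, so an index is finite exactly when the two dimensions agree. Dimensions are computable, and a finite index is found by testing the sentences ``the index is $d$'' for $d=1,2,\dots$
\end{proof}

We can now prove Main Theorem~A.

\begin{theorem}\label{T:Decidable}
For every finite extension $E$ of $K$, the $\cL_E$-theory of $E$ is decidable.
\end{theorem}

\begin{proof}
Let first $E=K$. A sentence has the form $\theta(1)$, where $\theta(x)$ does not contain the constant $1$. By Fact~\ref{F:BM} and Corollary~\ref{C:Index}, it suffices to decide $\psi(1)$ for pp formulas $\psi(x)$. The prime field $\F_p=\{x\mid x^p=x\}$ is a pp-group, and $\psi(1)$ holds if and only if $[\F_p:\F_p\cap\psi(K)]=1$. So Corollary~\ref{C:Index} applies again.

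In general, choose a basis $e_1=1,e_2,\dots,e_d$ of $E$ over $K$, and identify $E$ with $K^d$. Multiplication by an element of $E$ is $K$-linear. The Frobenius map $\sum x_ie_i\mapsto\sum x_i^pe_i^p$ is an additive map $K^d\to K^d$, and the subfield $k$ is $k\times0$. This is an effective interpretation of the $\cL_E$-structure $E$ in the $\cL_K$-structure $K$.
\end{proof}

\section{Examples and counter-examples}\label{S:Examples}

\subsection{Applications of the decision procedure}
The interpretation used above sends pp-groups over $E$ to pp-groups over $K$. Theorem~\ref{T:Decidable} and Corollary~\ref{C:Index} therefore give the following.

\begin{corollary}
Let $E$ be a global field of characteristic $p$. Given an additive map $h\colon E^n\to E^m$ and $z\in E^m$, one can decide whether $h(x)=z$ has a solution in $E^n$. One can also decide whether the kernel and the cokernel of $h$ are finite, and compute their orders.
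\end{corollary}

\begin{remark}
Let $k$ be the algebraic closure of $\F_p$, and let $k'$ be any algebraically closed field containing it. Apart from effectivity, the arguments above are valid for $k'(t)$. On data with coefficients in $K$ they use only linear algebra over $K^Q$ and the theory of algebraically closed fields over $k$, so they yield the same indices for $k'(t)$ as for $K$. Every element of $K$ is named by a term. Hence $k(t)\preccurlyeq k'(t)$ in the language $\cL_K$, where the predicate is interpreted by $k'$ in $k'(t)$.
\end{remark}

The next example is classical (compare \cite{Oes84}). It shows that poles at infinitely many places really have to be considered.

\begin{example}\label{Ex:Cartier}
Let $\lambda$ be the map $\lambda_{p-1}$ of Lemma~\ref{L:Lambda} for $Q=p$, so that $z\,dt\mapsto\lambda(z)\,dt$ is the Cartier operator. The map
\[\Phi(x_0,\dots,x_{p-1})=\sum_{i<p}t^ix_i^p-x_{p-1}\]
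is reduced, with bijective principal part $P$, and $\Phi=(1-\lambda)\circ P$.

For $u,c$ algebraic over $k$ and $e\in\mathbb Z$, the natural extension of $\lambda$ satisfies
\[\lambda\bigl(u(t-c)^{e-1}\bigr)=\begin{cases}u^{1/p}(t-c)^{e/p-1}&\text{if }p\mid e,\\0&\text{otherwise.}\end{cases}\]
Let $\res_\pi z\in k_\pi$ be the coefficient of $(t-c_\pi)^{-1}$ in $z$, and let $K_0$ be the group of those $z$ for which all $\res_\pi z$ vanish. By the formula, $\lambda$ preserves $K_0$ and is locally nilpotent on it. So $1-\lambda$ is bijective on $K_0$. We have $K=K_0\oplus\bigoplus_\pi\langle k_\pi\rangle_\pi$, and $\lambda\langle u\rangle_\pi=\langle u^{1/p}\rangle_\pi$ for $u\in k_\pi$.

It follows that the kernel of $1-\lambda$ is $\bigoplus_\pi\F_p\cdot\pi'/\pi$, the group of logarithmic derivatives. If $k$ is finite, it also follows that the image of $\Phi$ is
\begin{equation}\label{E:A}
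\mathcal A=\{z\in K\mid\Tr_{k_\pi/\F_p}(\res_\pi z)=0\text{ for all }\pi\in\cP\}.
\end{equation}
In particular $k[t]\subseteq\mathcal A$, and $K/\mathcal A\cong\bigoplus_\pi\F_p$ is infinite.
\end{example}

\subsection{A counter-example to model completeness}
In this subsection $k$ is finite. The predicate for $k$ is then defined by an additive equation, so every solution group is the kernel of an additive map. We first show that membership in the group $\mathcal A$ of \eqref{E:A} cannot force a quantity with infinitely many values to take only finitely many.

\begin{proposition}\label{P:Dense}
Let $G\leq K^n$ be the kernel of an additive map $h$, and let $G_{\mathcal A}=\{x\in G\mid x_1\in\mathcal A\}$. If $r\colon K^n\to K$ is an additive map and $r(G)$ is infinite, then $r(G_{\mathcal A})$ is infinite.
\end{proposition}

\begin{proof}
We may assume that $h$ and $r$ have coefficients in $k[t]$. Write $G=\sigma(W\times K^l)$ as in Corollary~\ref{C:Structure}.

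Suppose first that $r\circ\sigma$ does not vanish on $0\times K^l$. Then there is an additive map $j\colon K\to K^n$ with image in $G$ such that $r\circ j\neq0$. Let $d$ be a common denominator of the coefficients of $j$. For $y\in d\,k[t]$, the tuple $j(y)$ consists of polynomials, so it lies in $G_{\mathcal A}$. Since $r\circ j$ has finite kernel, $r(G_{\mathcal A})$ is infinite.

Otherwise $r(G)=r(\sigma(W\times0))$. So there is a box $B=\prod_iB_{s_i}$, with $s_1\geq1$, such that $r(G\cap B)$ is infinite. Let $\alpha,\beta$ be given by Lemma~\ref{L:Local} for $h$ on $B$, and let $\alpha^r$ be the first of the two tuples given for $r$. A bounded set of functions with poles in a fixed finite set of places is finite. Hence, for infinitely many $\pi$, some element of $r(G\cap B)$ has a pole at $\pi$. For these $\pi$, the system
\begin{equation}\label{E:System}
\alpha(T,U)=0,\qquad\alpha^r(T,U)\neq0
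\end{equation}
has a solution with $T=c_\pi$. By quantifier elimination for algebraically closed fields, it then has a solution $(t,\upsilon)$ with $\upsilon$ algebraic over $K$.

Let $\upsilon_{11}$ be the coordinate of $\upsilon$ which corresponds to the residue of $x_1$. Let $E$ be the finite extension of $K$ generated by $\upsilon$ and by a root of $w^p-w=b$ for each $b$ in the finite set
\[\{\upsilon_{11}\}\cup\{a\,\beta_i(t,\upsilon)\mid a\in k,\ 1\leq i\leq M\}.\]
By Chebotarev's theorem, infinitely many $\pi$ split completely in the maximal separable subextension of $E/K$. A purely inseparable extension does not change a perfect residue field. So above each such $\pi$ there is a place of $E$ with residue field $k_\pi$.

For all but finitely many of these places, $\upsilon$ and the chosen roots are integral and some coordinate of $\alpha^r(t,\upsilon)$ is a unit. The residue $u\in k_\pi^\nu$ of $\upsilon$ then solves \eqref{E:System} with $T=c_\pi$. Moreover $u_{11}$ and all the $a\,\beta_i(c_\pi,u)$ have trace zero over $\F_p$. As $a$ runs over $k$, this gives $\Tr_{k_\pi/k}\beta(c_\pi,u)=0$.

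Let $x\in B$ be the element whose only non-zero component is $x_\pi=u$. By Lemma~\ref{L:Local}, $h(x)=0$ and $r(x)$ has a pole at $\pi$. By \eqref{E:A}, $x_1\in\mathcal A$. Thus the elements of $r(G_{\mathcal A})$ have poles at infinitely many places, and $r(G_{\mathcal A})$ is infinite.
\end{proof}

\begin{theorem}\label{T:NotMC}
Let $k$ be finite. The set $K\setminus\mathcal A$ is not definable by an existential $\cL_K$-formula.
\end{theorem}

\begin{proof}
Suppose that it is. Putting the formula in disjunctive normal form, we write $K\setminus\mathcal A$ as a finite union of projections, to the first coordinate, of sets
\[C=\{x\in a+G\mid r_i(x)\neq b_i\text{ for all }i\in I\}.\]
Here $G$ is the kernel of an additive map, the $r_i$ are additive, and $I$ is finite.

We may assume that every $r_i(G)$ is infinite. Indeed, if $r_i(G)$ is finite, split $a+G$ into finitely many cosets of $G\cap\ker r_i$. On each of them the $i$-th inequation is either always false or always true, so we discard either the coset or the inequation.

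\begin{claim}
For each of these sets $C$, no element of the whole coset $a+G$ has its first coordinate in $\mathcal A$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise we may choose $a$ with $a_1\in\mathcal A$. Then $a+G_{\mathcal A}$ is disjoint from $C$. So $G_{\mathcal A}$ is covered by finitely many cosets of the groups $G_{\mathcal A}\cap\ker r_i$. By Proposition~\ref{P:Dense}, these groups all have infinite index in $G_{\mathcal A}$. This contradicts Fact~\ref{F:Neumann}.
\end{proof}

By the claim, $K\setminus\mathcal A$ is the union of the projections of the cosets $a+G$. Hence $K$ is covered by $\mathcal A$ together with finitely many cosets disjoint from $\mathcal A$. As $\mathcal A$ has infinite index, Fact~\ref{F:Neumann} says that these cosets alone cover $K$. But none of them contains $0$.
\end{proof}

The group $\mathcal A$ is definable from $+$, $F$ and multiplication by $t$. So model completeness fails in every language between this one and $\cL_K$. It still fails after adding constants, or predicates for subsets of cartesian powers of $k$, because these are quantifier-free definable in $\cL_K$. This completes the proof of Main Theorem~B.

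\subsection{Further questions}
If $k$ is algebraically closed, then $\Phi$ is surjective and the counter-example disappears. Our proof of Lemma~\ref{L:Traces}, for its part, uses that $k$ is finite or algebraically closed.

\begin{question}
Is the theory of $k(t)$ model complete when $k$ is the algebraic closure of $\F_p$? Is it decidable for every algebraic extension $k$ of $\F_p$ whose theory is decidable?
\end{question}

In higher transcendence degree, polar parts along different divisors constrain one another where the divisors meet, and the decomposition \eqref{E:Box} is lost.

\begin{question}
Is the theory of $\F_p(t_1,t_2)$ with addition, the Frobenius map and multiplication by $t_1$ and $t_2$ decidable?
\end{question}

\end{document}
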